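\documentclass[prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{On equilibrium time crystals and chiral solitons\\ in an interacting gauge theory of bosons on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ bosons on a ring with a density-dependent gauge potential, and treat their canonical ensemble without a mean-field approximation. We prove that, at the gauge coupling where the mass of the chiral bright soliton diverges, the equilibrium state can be a soliton that circles the ring rigidly, in one direction and with a sharp period. For contact interactions this happens for every $N\ge2$ and every temperature $T>0$ once the repulsion is weak enough, and it lasts for a time exponentially long in the period. If a short-range attraction is added and $T$ grows as a power of $N$, the rotation survives the limit $N\to\infty$ at fixed period, even in a smooth static potential of any fixed strength.
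\end{abstract}

\maketitle

{\it Introduction.} Wilczek pictured a quantum time crystal as a bright soliton that travels around a ring although the system is in equilibrium \cite{wilczek}. Bruno showed that a static flux cannot produce such motion \cite{bruno}. Watanabe and Oshikawa defined time-crystalline order through two-time correlations of intensive observables, and excluded it for ground states and Gibbs states of short-range Hamiltonians in the thermodynamic limit \cite{wo}. A known ground-state exception uses interactions among a macroscopic number of spins \cite{kozin}. \"Ohberg and Wright \cite{ow} proposed to recover Wilczek's picture with a density-dependent gauge potential \cite{edmonds,frolian}, whose solitons are chiral \cite{aglietti}. Syrwid, Kosior and Sacha then showed that the mean-field ground state of that model is at rest \cite{sks}. They also found that in Wilczek's model at finite $N$ a soliton produced by a position measurement decays within one revolution \cite{sks2}. Two weaker effects have been obtained since. Simulations with two and three atoms show a rotating lump after an imprecise measurement has disturbed the ground state \cite{ow2}. Massaro and del Campo found that the ground-state density correlation of attractive anyons disperses and revives after a time proportional to $N$, while drifting at a speed of order $1/N$ \cite{massaro}. In neither case does the undisturbed equilibrium state rotate rigidly.

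Here we prove that a rotating chiral soliton does occur in equilibrium, as a Gibbs state rather than a ground state. At one value of the gauge coupling the energy of the $N$-atom soliton is linear in its angular momentum. A thermal ensemble then contains solitons of many widths, all with the same velocity. The bound states and the divergence of their mass are known on the infinite line \cite{shnirman,sen}. We add an operator inequality that controls the whole spectrum on the ring, and use it to show that these states dominate the ensemble. The Watanabe--Oshikawa correlation function then approaches the largest modulus it can have and oscillates without dispersion. Theorem 1 establishes this for contact interactions at any fixed $N$ and $T$. Theorem 2 establishes it for $N\to\infty$ with a period independent of $N$. Neither theorem requires rotational symmetry.

{\it The interacting gauge theory.} We set $\hbar$, $k_B$, the ring radius and twice the atomic mass equal to one. With $p_j=-i\partial/\partial\theta_j$, the Hamiltonian for $N\ge2$ bosons is
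\begin{equation}\label{H}
H=\sum_j\big[(p_j-\alpha)^2+V(\theta_j)\big]+2\sum_{j<k}\delta(\theta_j-\theta_k)\big[c-\eta(p_j+p_k-2\alpha)\big]+\mathcal U .
\end{equation}
Here $\alpha$ is a static flux, $c>0$ is a contact repulsion and $\eta$ is the gauge coupling. The couplings of Ref.~\cite{ow} correspond to $a=N\eta$ and $g=2Nc$. For $V=\mathcal U=0$ this is the many-body Hamiltonian of Refs.~\cite{shnirman,sen}, to which Ref.~\cite{ow} points. It follows from the gauge-coupled field energy by normal ordering and, as in Ref.~\cite{sen}, by leaving out the term that acts only where three atoms coincide.

The other two terms are optional. The real potential $V(\theta)=\sum_{l\ne0}V_le^{il\theta}$ breaks rotational symmetry, and we assume that $\|V\|=\sum_l|lV_l|$ is finite. The term $\mathcal U$ assigns an energy $\lambda\ge0$ to every pair of atoms whose distance along the ring exceeds $r$, where $0<r\le1$. Up to a constant it is a square-well attraction of depth $\lambda$.

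We fix the gauge coupling and define a velocity by
\begin{equation}
\eta=\tan\phi,\qquad \phi=\frac{\pi}{2N},\qquad v=\frac{c}{\eta}.
\end{equation}
Let $q_j=p_j-\alpha-v/2$ and $K=\sum_jq_j$. The eigenvalues of $K$ form a shifted copy of the integers, and all estimates below are uniform in the shift. Equation (\ref{H}) becomes
\begin{equation}\label{split}
H=h+vK+\frac{Nv^2}{4}+\sum_jV(\theta_j),\qquad
h=\sum_jq_j^2-2\eta\sum_{j<k}\delta(\theta_j-\theta_k)(q_j+q_k)+\mathcal U .
\end{equation}
The operator $h$ commutes with $K$, so we can study it in one sector of fixed $K$ at a time.

To detect rotation we use the Fourier components of the density per atom and their equilibrium correlation,
\begin{equation}
n_m=\frac1N\sum_je^{im\theta_j},\qquad C_m(t)=\Tr\big[\rho\,n_m(t)^\dagger n_m\big],\qquad \rho=\frac{e^{-\beta H}}{\Tr e^{-\beta H}},
\end{equation}
where $\beta=1/T$ and $n_m(t)=e^{iHt}n_me^{-iHt}$. This is the order parameter of Ref.~\cite{wo}, and $|C_m|\le1$. A single point-like lump at $\theta_0+vt$, with $\theta_0$ random, gives $C_m(t)=e^{-imvt}$ for all $m$. Our aim is to show that the Gibbs state approaches this extreme case.

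{\it Rotating chiral solitons on a ring.} The analysis rests on the Hermitian $N\times N$ matrix
\begin{equation}
M_{jk}=\delta_{jk}-i\eta\operatorname{sgn}(j-k).
\end{equation}
Summing a geometric series shows that $(e^{ij\omega})_{j=1}^N$ is an eigenvector for $\omega=\pi/N,3\pi/N,\dots,(2N-1)\pi/N$, with eigenvalue $1-\eta\cot(\omega/2)$. The first eigenvalue vanishes. The others lie in $[2/3,2]$, because $\tan3\phi\ge3\tan\phi$ for $N\ge3$, while for $N=2$ the only other eigenvalue is $2$. The null vector, normalized to $\sum_j\kappa_j=1$, is
\begin{equation}
\kappa_j=\sin\phi\;e^{i(2j-N-1)\phi},\qquad |\kappa|^2=N\sin^2\phi\le\frac{\pi^2}{4N}.
\end{equation}
The squared cosine of its angle with $(1,\dots,1)$ is $(N\sin\phi)^{-2}\ge4/\pi^2$. A vector whose components sum to zero therefore has at least the fraction $4/\pi^2$ of its squared norm orthogonal to $\kappa$. Since $(2/3)(4/\pi^2)>1/4$, every $u\in\mathbb C^N$ satisfies
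\begin{equation}\label{M}
u^\dagger Mu\ge\tfrac14\Big|u-\kappa\sum_ju_j\Big|^2 .
\end{equation}

We next move the contact term into the bulk, as is customary for oblique-derivative boundary conditions. Let $s(x)$ be odd, $2\pi$-periodic and smooth apart from a jump from $-1$ to $1$ at $x=0$. Put $s_{jk}=s(\theta_j-\theta_k)$ and $s_{jj}=0$. Integration by parts gives
\begin{equation}\label{parts}
-i\eta\sum_{j,k}\int s_{jk}\,\overline{q_j\Psi}\,q_k\Phi=-\eta\sum_{j<k}\big\langle\Psi,s'(\theta_j-\theta_k)(q_j+q_k)\Phi\big\rangle ,
\end{equation}
the second derivatives cancelling by antisymmetry. Choose $s(x)=1-x/\pi$ on $(0,2\pi)$, so that $s'=2\delta-1/\pi$. Writing $q\Psi=(q_1\Psi,\dots,q_N\Psi)$, the quadratic form of $h$ in the sector $K$ is
\begin{equation}\label{form}
h[\Psi]=\int(q\Psi)^\dagger(1-i\eta s)\,q\Psi+\int\Big[\mathcal U-\frac{(N-1)\eta}{\pi}K\Big]|\Psi|^2 .
\end{equation}
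This formula defines $h$ on Bose-symmetric functions with square-integrable gradient. Note that $(N-1)\eta/\pi\le1/2$, because $\tan\phi\le\phi/(1-2\phi/\pi)$.

The atoms divide the ring into $N$ arcs of lengths $2\pi w_i$. Let $D=2\pi(1-\max_iw_i)$ be the length of the shortest arc containing all atoms. Cutting the ring in arc $i$ orders the atoms, and we write $M^{(i)}$ and $\kappa^{(i)}$ for $M$ and $\kappa$ in that order. A uniformly random cut falls in an arc of length $x$ with probability $x/2\pi$, so
\[
1-i\eta s=\sum_iw_iM^{(i)} .
\]
Equations (\ref{M}) and (\ref{form}) now give our basic inequality,
\begin{equation}\label{basic}
h[\Psi]\ge\int\Big[\tfrac14\sum_iw_i\big|q\Psi-K\kappa^{(i)}\Psi\big|^2+\big(\mathcal U-\tfrac12|K|\big)|\Psi|^2\Big].
\end{equation}

It has two consequences, valid for either sign of $K$:
\begin{align}
h&\ge\tfrac18\sum_jq_j^2-\frac{K^2}{N}-\frac{|K|}{2}+\mathcal U,\label{a}\\
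h&\ge\frac{K^2D}{8\pi N^2}-\frac{|K|}{2}+\mathcal U.\label{b}
\end{align}
The first follows from $|u-u'|^2\ge|u|^2/2-|u'|^2$. It shows that the form is closed and that each sector has a discrete spectrum $E_0(K)\le E_1(K)\le\cdots$.

For the second, consider the two atoms that bound arc $i$. They are first and last in order $i$, where their components of $\operatorname{Im}\kappa$ differ by $-\sin2\phi$. In any other order $i'$ they appear the other way round, and this difference is positive because $\operatorname{Im}\kappa_j$ increases with $j$. Hence $|\kappa^{(i)}-\kappa^{(i')}|^2\ge\frac12\sin^22\phi\ge2/N^2$. The weighted mean square distance of the $\kappa^{(i)}$ from any point is at least their variance, and
\[
\tfrac12\sum_{i,i'}w_iw_{i'}\big|\kappa^{(i)}-\kappa^{(i')}\big|^2\ge\frac{1-\sum_iw_i^2}{N^2}\ge\frac{D}{2\pi N^2}.
\]
This proves Eq.~(\ref{b}). At large $|K|$ it is therefore costly to spread the atoms around the ring.

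We turn to clustered configurations, $D\le2$. Label the positions along the shortest arc by $x_1\le\dots\le x_N$ and put $y_j=x_{j+1}-x_j$, so that $D=\sum_jy_j$. Use Eq.~(\ref{parts}) with a function $s$ that equals $\operatorname{sgn}x$ on $[-2,2]$. If $\Phi$ is supported in $D\le2$, then for every $\Psi$
\begin{equation}\label{cluster}
h[\Psi,\Phi]=\int(q\Psi)^\dagger M\,q\Phi+\langle\Psi,\mathcal U\Phi\rangle .
\end{equation}
The chiral bound state of Refs.~\cite{shnirman,sen} is
\begin{equation}
F_K=\exp\Big[i\big(\alpha+\tfrac v2\big)\sum_jx_j+iK\zeta\Big],\qquad \zeta=\sum_j\kappa_jx_j .
\end{equation}
It is single valued on clustered configurations and satisfies $qF_K=K\kappa F_K$, which $M$ annihilates. Its modulus is
\begin{equation}
|F_K|=\exp\Big(-\sum_{j=1}^{N-1}\gamma_jy_j\Big),\qquad \gamma_j=\frac K2\sin\frac{j\pi}{N},\qquad |\gamma_j|\ge\frac{|K|}{N},
\end{equation}
so it is bound only for $K>0$.

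Any clustered state in the sector $K$ can be written $\Phi=F_Kf(y)$. With $\partial_j=\partial/\partial y_j$ and $\partial_0f=\partial_Nf=0$,
\[
|q\Phi-K\kappa\Phi|^2=|F_K|^2\sum_{j=1}^N|\partial_{j-1}f-\partial_jf|^2\ge\frac4{N^2}|F_K|^2\sum_{j=1}^{N-1}|\partial_jf|^2 ,
\]
because the lowest eigenvalue of the discrete Dirichlet Laplacian is $4\sin^2\phi\ge4/N^2$. Let $\psi\propto|F_K|f$ be normalized so that $\int|\psi|^2dy=\|\Phi\|^2$. Equations (\ref{M}) and (\ref{cluster}) give
\begin{equation}\label{product}
h[\Phi]\ge\langle\Phi,\mathcal U\Phi\rangle+\frac1{N^2}\sum_{j=1}^{N-1}\int|\partial_j\psi+\gamma_j\psi|^2dy .
\end{equation}
On the box $0\le y_j\le2r$, with $\psi=0$ at $y_j=2r$, the last sum separates into one-dimensional forms
\[
\int_0^{2r}|\psi'+\gamma\psi|^2=\int_0^{2r}\big(|\psi'|^2+\gamma^2|\psi|^2\big)-\gamma|\psi(0)|^2 .
\]
Their lowest level is $e_0\ge0$, and $e_0\ge\gamma^2$ if $\gamma\le0$. Imposing the single constraint $\psi(0)=0$ and using interlacing gives $e_n\ge\gamma^2+(n\pi/2r)^2\ge\gamma^2+n/r^2$ for $n\ge1$.

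We combine the clustered and spread regions by IMS localization \cite{cfks}. Let $\vartheta(D)$ rise linearly from $0$ at $D=r$ to $\pi/2$ at $D=2r$, and be constant otherwise. Since $s_{jk}$ is antisymmetric, Eq.~(\ref{form}) gives
\[
h[\Psi]=h[\Psi\cos\vartheta]+h[\Psi\sin\vartheta]-\int|\nabla\vartheta|^2|\Psi|^2 .
\]
Here $|\nabla\vartheta|^2=\pi^2/2r^2<5/r^2$ for $r<D<2r$, and it vanishes elsewhere. Moreover $\mathcal U=0$ for $D\le r$ and $\mathcal U\ge\lambda$ for $D>r$. Indeed, if all pair distances are at most $r$, the atoms lie in an arc of length $2r<\pi$, and $D$ is the largest pair distance. Thus
\[
\mathcal U-|\nabla\vartheta|^2\ge-b,\qquad b=\max(0,\,5/r^2-\lambda).
\]

For $\Psi\cos\vartheta$ we use Eq.~(\ref{product}). This part is bounded below by an operator $h_{\rm in}$ whose levels are $-b+N^{-2}\sum_je_{n_j}$. For $\Psi\sin\vartheta$, where $D\ge r$, we add Eqs.~(\ref{a}) and (\ref{b}) with weights $r/100N$ and $1-r/100N$. The coefficient of $K^2$ is then at least $r/40N^2$, and $rK^2/80N^2-|K|/2\ge-5N^2/r$. This part is therefore bounded below by
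\begin{equation}
h_{\rm out}=\frac{r}{800N}\sum_jq_j^2+\Lambda(K),\qquad \Lambda(K)=\frac{rK^2}{80N^2}+\lambda-\frac{5N^2}{r}-\frac5{r^2}.
\end{equation}
The map $\Psi\mapsto(\Psi\cos\vartheta,\Psi\sin\vartheta)$ is an isometry. By the min-max principle, each level of $h$ is at least the corresponding level of $h_{\rm in}\oplus h_{\rm out}$. In particular,
\begin{equation}\label{gap}
E_0(K)\ge\min\big(-b,\Lambda(K)\big),\qquad E_1(K)\ge G(K):=\min\big(K^2/N^4-b,\,\Lambda(K)\big).
\end{equation}
For the Boltzmann sums we use $\sum_{n\ge1}e^{-\beta n/(Nr)^2}\le N^2r^2T$ in each factor of $h_{\rm in}$. For $h_{\rm out}$ we drop the symmetry and momentum constraints and bound each Gaussian sum by one plus its integral. The result is
\begin{equation}\label{trace}
\sum_{n\ge1}e^{-\beta E_n(K)}\le Y(K),\qquad
\sum_{n\ge0}e^{-\beta E_n(K)}\le Y(K)+\begin{cases}e^{\beta b},&K>0,\\0,&K\le0,\end{cases}
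\end{equation}
where
\begin{equation}\label{Y}
Y(K)=\exp\Big(\beta b+N^3r^2T-\frac{\beta K^2}{N^4}\Big)+\Big(1+51\sqrt{NT/r}\Big)^Ne^{-\beta\Lambda(K)} .
\end{equation}
Thus at large $|K|$ at most one level per sector is thermally accessible, and only for $K>0$.

We now identify that level. For $K>0$ let $\Phi_K$ be the normalized state proportional to $\chi(D)F_K$, where $\chi$ falls linearly from $1$ at $D=r/2$ to $0$ at $D=r$ and is constant otherwise. Under the weight $|F_K|^2$ the $y_j$ are independent exponential variables with rates $2\gamma_j\ge2K/N$. The event $D>r/2$ requires some $y_j>r/2N$, so its probability is at most $Ne^{-rK/N^2}$. Put
\begin{equation}
\tau_K=\frac{4\sqrt N}{r}\,e^{-rK/2N^2},
\end{equation}
and suppose that $\tau_K\le1/2$, which implies $K>1$. The cutoff then removes less than half of the squared norm, and $|\nabla\chi|^2\le8/r^2$. Hence
\begin{equation}\label{width}
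\|q\Phi_K-K\kappa\Phi_K\|\le\tau_K,\qquad \|D\Phi_K\|\le\sum_j\gamma_j^{-1}\le N^2/K .
\end{equation}
Since $M\kappa=0$, $0\le M\le2$ and $\mathcal U\Phi_K=0$, Eq.~(\ref{cluster}) gives $h[\Phi_K]\le2\tau_K^2$ and $|h[\Psi,\Phi_K]|\le2\tau_K\|q\Psi\|$.

Suppose also that $G(K)\ge2b+1$, so that $E_0\ge-b$. Let $\Psi_K$ be the normalized lowest eigenstate, with its phase chosen so that $z=\langle\Psi_K,\Phi_K\rangle\ge0$. Then
\[
z^2E_0+(1-z^2)G\le h[\Phi_K]\le2\tau_K^2\le\tfrac12 ,
\]
which forces $z^2\ge1/2$. Equation (\ref{a}) and $E_0\le1/2$ give $\|q\Psi_K\|\le4K$. The identity $zE_0=h[\Psi_K,\Phi_K]$ now bounds $|E_0|$, and inserting this bound in the last display bounds $1-z^2$. We obtain
\begin{equation}\label{band}
|E_0(K)|\le12K\tau_K,\qquad \|\Psi_K-\Phi_K\|^2\le26K\tau_K .
\end{equation}
By Eq.~(\ref{split}), for $V=0$ these states have energy $vK$ up to a constant and an exponentially small correction. They form a band of bright solitons with the common velocity $v$.

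The case $N=2$, $\lambda=0$ provides a check. There $E_0=K^2/2-2\xi^2$, with $\xi\tanh\pi\xi=K/2$ for even total momentum and $\xi\coth\pi\xi=K/2$ for odd. At large $K$ this gives $E_0\simeq\mp2K^2e^{-\pi K}$.

The density acts as a shift operator along the band. The quantity $\zeta-x_1$ has nonnegative imaginary part and modulus at most $\pi D/2$, so $|e^{i\zeta}-e^{ix_1}|\le\pi D/2$. Since $e^{i\zeta}\Phi_K$ is a positive multiple of $\Phi_{K+1}$, Eq.~(\ref{width}) gives $\|e^{ix_1}\Phi_K-\Phi_{K+1}\|\le\pi N^2/K$. Iterating, and using $|n_l-e^{ilx_1}|\le|l|D$, we find
\[
\|n_l\Phi_K-\Phi_{K+l}\|\le\frac{(\pi+1)|l|N^2}{\min(K,K+l)} .
\]
Call a number $K_*>0$ \emph{admissible} if every $K\ge K_*/2$ satisfies
\[
\tau_K\le\tfrac12,\qquad G(K)\ge2b+1,\qquad 26K\tau_K\le(N^2/K_*)^2 .
\]
For admissible $K_*$, Eq.~(\ref{band}) then yields
\begin{equation}\label{shift}
\|n_l\Psi_K-\Psi_{K+l}\|\le11|l|N^2/K_*\qquad\text{whenever }K,\;K+l\ge K_*/2 .
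\end{equation}

{\it The quantum time crystal.} Fix $m\ne0$ and an admissible $K_*\ge4|m|$, and put $\mathcal E=\sup_{K\ge K_*/2}12K\tau_K$. Let $\sigma(K)$ rise linearly from $0$ at $K_*$ to $1$ at $2K_*$, and be constant otherwise. Define
\begin{equation}
B=\sum_K\sigma(K)\,|\Psi_{K+m}\rangle\langle\Psi_K|,\qquad \Pi=\sum_{K\ge2K_*}|\Psi_K\rangle\langle\Psi_K| ,
\end{equation}
so that $\Pi\le B^\dagger B\le1$. We show that $B$ is an approximate dynamical symmetry, in the sense of Ref.~\cite{medenjak}, and that it represents $n_m$ in the Gibbs state.

For $V=0$, Eq.~(\ref{band}) gives $\|[H,B]-mvB\|\le2\mathcal E$. To include $\sum_jV(\theta_j)=N\sum_lV_ln_l$ we need $[n_l,B]$. Take $|l|\le K_*/4$ and apply Eq.~(\ref{shift}) to $n_l\Psi_{K+m}$ and to $n_{-l}\Psi_K$. The error vectors for different $K$ lie in orthogonal sectors, so in operator norm
\[
\Big\|[n_l,B]-\sum_K\big[\sigma(K)-\sigma(K+l)\big]|\Psi_{K+m+l}\rangle\langle\Psi_K|\Big\|\le\frac{22|l|N^2}{K_*}.
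\]
Hence $\|[n_l,B]\|\le23|l|N^2/K_*$. This bound is trivial for $|l|>K_*/4$, since the commutator has norm at most $2$. Integrating the Heisenberg equation gives
\begin{equation}\label{dyn}
\|B(t)-e^{imvt}B\|\le|t|\Big(2\mathcal E+\frac{23N^3\|V\|}{K_*}\Big).
\end{equation}

Next we bound the probability $p=\Tr\rho(1-\Pi)$ of lying outside the upper part of the band. For $V=0$, and omitting the constant $Nv^2/4$, the states in $\Pi$ contribute at least $e^{-\beta[\mathcal E+v(2K_*+1)]}/\beta v$ to the partition function. Equation (\ref{trace}) bounds all other contributions, so $p$ is at most
\begin{equation}\label{p0}
p_0=\beta v\,e^{\beta[\mathcal E+v(2K_*+1)]}\Big[(2K_*+1)e^{\beta b}+\sum_Ke^{-\beta vK}Y(K)\Big].
\end{equation}
The potential is bounded by $N\|V\|$, so the relative entropy of the Gibbs states with and without it is at most $2\beta N\|V\|$. Pinsker's inequality states that the probabilities of an event in two states differ by at most the square root of half their relative entropy \cite{ohya}. In general, therefore,
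\begin{equation}\label{p}
p\le p_0+\sqrt{\beta N\|V\|}.
\end{equation}

By Eq.~(\ref{shift}), the Hilbert--Schmidt norm of $(n_m-B)\rho^{1/2}$ is at most $11|m|N^2/K_*+2\sqrt p$. Since $\rho$ is stationary, the same holds for $[n_m(t)-B(t)]\rho^{1/2}$. We replace both densities in $C_m(t)$ by $B$, apply Eq.~(\ref{dyn}), and use $1-p\le\Tr\rho B^\dagger B\le1$. This gives
\begin{equation}\label{master}
\big|C_m(t)-e^{-imvt}\big|\le\frac{22|m|N^2}{K_*}+5\sqrt p+|t|\Big(2\mathcal E+\frac{23N^3\|V\|}{K_*}\Big).
\end{equation}
Our two results follow by choosing $K_*$.

{\bf Theorem 1} (contact interactions). {\it Let $\lambda=0$, and fix $N\ge2$, $T>0$ and $m\ne0$. There is a constant $A=A(N,T,m)$ such that, for all $\alpha$, $V$ and $t$, and all $0<\epsilon\le1$ and $0<v\le\epsilon^2$,}
\begin{equation}\label{thm1}
\big|C_m(t)-e^{-imvt}\big|\le A\Big[\sqrt\epsilon+\|V\|^{1/4}+|t|\Big(e^{-\epsilon/(8N^2v)}+\frac{v\|V\|}{\epsilon}\Big)\Big].
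\end{equation}

To prove this, take $r=1$, so that $b=5$, and $K_*=\epsilon/v\ge1/\epsilon$. For $\epsilon$ below a threshold depending only on $N$ and $m$, this $K_*$ is admissible and exceeds $4|m|$. Above the threshold Eq.~(\ref{thm1}) holds for large $A$, because its left side is at most $2$. The definition of $\tau_K$ gives $\mathcal E=O(e^{-K_*/8N^2})$. Both terms of $Y(K)$ are Gaussian in $K$, so the sum in Eq.~(\ref{p0}) is bounded uniformly for $v\le1$, and $p_0=O(\epsilon+v)$. Equations (\ref{p}) and (\ref{master}) complete the proof. $\square$

For $V=0$, any prescribed accuracy is thus maintained, once $v$ is small, up to times of order $e^{\epsilon/(16N^2v)}$. This is exponentially long in the period $2\pi/v$, and the temperature may be as low as we wish. A static potential adds an error of order $\|V\|/\epsilon$ per revolution, independently of $v$. It may therefore be much larger than the energy $Nv^2/4$ that would stop an ordinary particle of the same total mass.

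{\bf Theorem 2} (fixed period as $N\to\infty$). {\it Fix any $v>0$, $m\ne0$ and $V$ with $\|V\|<\infty$. Let $r=N^{-6}$, $\lambda=N^{13}$ and $T=N^9$. Then, uniformly in $\alpha$,}
\begin{equation}
\sup_{|t|\le N^5}\big|C_m(t)-e^{-imvt}\big|=O(N^{-1/4})\qquad(N\to\infty).
\end{equation}
{\it If $V=0$, the same bound holds for $|t|\le\exp(N^{1/3})$.}

Here we take $K_*=N^{17/2}$ and $N$ large, so that $b=0$. For $K\ge K_*/2$ we have $G(K)\ge N^{12}$ and $K\tau_K\le2N^{15}e^{-\sqrt N/4}$. Hence $K_*$ is admissible and $\mathcal E\le24N^{15}e^{-\sqrt N/4}$. Equation (\ref{Y}) reads
\[
Y(K)=e^{1-K^2/N^{13}}+(1+51N^8)^N\exp\Big(-\frac{K^2}{80N^{17}}-N^4+5N^3+\frac5N\Big).
\]
Performing the Gaussian sums gives $\sum_Ke^{-\beta vK}Y(K)=O(N^{13/2})$. Equations (\ref{p0}) and (\ref{p}) then give $p=O(N^{-1/2})$. Finally $N^3/K_*=N^{-11/2}$, and Eq.~(\ref{master}) yields both statements. $\square$

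In this limit $C_m(t)\to e^{-imvt}$ for every $m$ and $t$. The correlation function is that of one soliton containing all the atoms, with period exactly $2\pi/v$ whatever the flux and the potential. The contact couplings have the usual mean-field scaling, $a\to\pi/2$ and $g\to\pi v$. The temperature is high compared with the rotation frequency, but it is only $N^{-4}$ times the depth of the well.

{\it Discussion.} These results concern $T>0$ and do not restore the ground-state claim of Ref.~\cite{ow}. Two standard sum rules show that this restriction is necessary. Write $C_{-1}(t)=\int e^{-i\omega t}d\mu(\omega)$. Detailed balance and the $f$-sum rule give
\[
\int e^{-\beta\omega}d\mu\le1,\qquad \int\omega\,(1-e^{-\beta\omega})\,d\mu=\frac2N .
\]
Rotation in the positive direction requires some weight $W>0$ at frequencies $\omega\le-\Omega<0$. The sum rules then demand $T\ge\Omega/\ln(1/W)$ and $T\ge WN\Omega^2/2$. The temperature must therefore be positive in Theorem 1, and must grow at least linearly with $N$ in Theorem 2. We have not optimized the powers of $N$.

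The same observation explains why the theorem of Ref.~\cite{wo} does not apply, since it takes the large-system limit at fixed temperature and fixed couplings. Bruno's argument \cite{bruno} pins the pattern with a symmetry-breaking potential and shows that dragging it cannot lower the free energy. We make no claim that it can. Our soliton passes through a static potential without being pinned, because a linear band has no backscattering, as in a quantum Hall edge channel \cite{halperin}. Nor can work be extracted from the motion. The free energy is periodic in $\alpha$, so the mean current averaged over the flux is zero, and the rare states outside the band carry the compensating backward current. Undamped thermal correlations also occur in Heisenberg magnets \cite{medenjak,reimann}. Here the oscillating quantity is the density of the whole gas, with an order parameter tending to one.

The gauge coupling has to be tuned, though not exactly. Just above $\tan(\pi/2N)$ the energy is unbounded below \cite{sen}. Below it, set $V=0$ and replace $\eta$ by $\nu\eta$ with $1/2\le\nu<1$, at fixed $v$. Then $h$ becomes $\nu h+(1-\nu)(\sum_jq_j^2+\mathcal U)\ge\nu h$. As $\nu\to1$ the forms converge in each sector, and Eq.~(\ref{trace}) at temperatures $T$ and $2T$ dominates the Boltzmann sums. Hence $C_m(t)$ converges uniformly on bounded time intervals, and any prescribed accuracy and number of revolutions is attained on an interval of couplings.

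Finally, our constant $A$ in Theorem 1 grows exponentially with $N^2/T$, so that theorem is most relevant to few atoms. The square well removes this growth in Theorem 2. Whether the contact interaction alone suffices for a period polynomial in $N$ remains open.

{\it Conclusions.} We have proved that bosons on a ring with a density-dependent gauge potential can form a rigidly rotating chiral soliton in thermal equilibrium, without driving, measurement back-action or a selected angular momentum. The mechanism is a linear soliton band that extends to arbitrarily large momentum in one direction only, and so collects almost all of the Boltzmann weight. With contact interactions this works for every atom number and every positive temperature. With an added short-range attraction and a temperature growing as a power of $N$, it gives a time crystal of fixed period in the limit $N\to\infty$ that survives any fixed smooth static potential.

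\end{document}
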